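\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title{\bf A Feedback Proof of Large Deviations for Stochastic
Generalized Porous Media Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the small noise and short time large deviation
principles of R\"ockner, Wang and Wu. The skeleton is made to follow the
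solution by a linear feedback control, and It\^o's formula then gives the
upper bound directly. The same energy inequality gives the lower bound
and the compactness of the level sets.
\end{abstract}

\noindent AMS subject classification: 60F10, 60H15, 76S05.\\
\noindent Keywords: stochastic porous medium equation, large deviations,
feedback control.

\section{Introduction and Main Results}

We work in the setting of R\"ockner, Wang and Wu \cite{RWW}. Fix $r>1$ and
a separable probability space $(E,\mathscr M,\m)$, and put
$$U:=L^2(\m),\qquad V:=L^{r+1}(\m).$$
The inner product and norm of $U$ are written $\la\cdot,\cdot\ra$ and
$\|\cdot\|_2$. Let $L$ be a self-adjoint operator on $U$ such that
$L\le-\lambda_0$ for some $\lambda_0>0$ and $L^{-1}$ is bounded on $V$.
The state space $H$ is the completion of $U$ in the norm
$\|(-L)^{-1/2}\cdot\|_2$. Identifying $H$ with its dual gives dense
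continuous embeddings $V\subset H\subset V^*$, and
$\la\cdot,\cdot\ra_H$ will also denote the pairing of $V^*$ with $V$.

Fix $T>0$ and $x\in H$, and consider the equation
\begin{equation}\label{eq}
\dd X_t=\big(L\Psi(t,X_t)+\Phi(t,X_t)\big)\dd t+Q\,\dd W_t,\qquad X_0=x.
\end{equation}
Here $W$ is a cylindrical Brownian motion on $U$, defined on a filtered
probability space $(\Omega,\mathscr F,\mathscr F_t,\PP)$ satisfying the
usual conditions. The operator $Q:U\to H$ is Hilbert--Schmidt, with adjoint
$Q^*:H\to U$ and $q:=\|Q\|_{HS}^2$. The functions
$\Psi,\Phi:[0,T]\times\R\times\Omega\to\R$ are progressively measurable,
and continuous in the second variable. The drift $b:=L\Psi+\Phi$ maps $V$ to
$V^*$ according to
$$\la b(t,v),u\ra_H=-\m\big(\Psi(t,v)\,u+\Phi(t,v)\,L^{-1}u\big),
\qquad u,v\in V.$$
Our hypothesis is that, for some constants $c_0,c,\alpha>0$ and some
non-random $g\in L^{(r+1)/r}([0,T])$,
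\begin{equation}\label{A}
\begin{split}
&|\Psi(t,s)|+|\Phi(t,s)|\le g(t)+c_0|s|^r,\\
&\la b(t,u)-b(t,v),u-v\ra_H\le-\alpha\|u-v\|_V^{r+1}+c\|u-v\|_H^2
\end{split}
\end{equation}
for all $s\in\R$, $u,v\in V$ and $(t,\omega)\in[0,T]\times\Omega$.
A \emph{solution} of \eqref{eq}, or of any similar equation below, is a
continuous adapted $H$-valued process that belongs to
$L^{r+1}([0,T]\times\Omega;V)$ and satisfies the integrated equation in
$V^*$. Existence and uniqueness are recalled in \S2.

\begin{rem}
In \cite{RWW} the first line of \eqref{A} is replaced by
$|\Psi'|+|\Phi'|\le c(1+|s|^{r-1})$, and the boundedness of
$\Psi(\cdot,0)$ and $\Phi(\cdot,0)$ is used implicitly. (Without some
condition at $s=0$ the drift need not be integrable in time.)
Integrating in $s$ gives \eqref{A} with a constant $g$.
\end{rem}

Equip $C([0,T];H)$ with the norm $\|z\|:=\sup_{t\le T}\|z_t\|_H$. Random
elements $Y^\eps$ of this space satisfy the \emph{large deviation
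principle} (LDP) with speed $\eps^{-2}$ and good rate function $J$ if
$\{J\le a\}$ is compact for each $a\ge0$, and
$$\limsup_{\eps\to0}\eps^2\log\PP(Y^\eps\in F)\le-\inf_FJ,\qquad
\liminf_{\eps\to0}\eps^2\log\PP(Y^\eps\in O)\ge-\inf_OJ$$
for all closed sets $F$ and all open sets $O$.

The main theorem concerns the small noise equation
\begin{equation}\label{small}
\dd X^\eps_t=b(t,X^\eps_t)\,\dd t+\eps Q\,\dd W_t,\qquad X^\eps_0=x.
\end{equation}
For $\phi\in L^2([0,T];U)$, with norm $\|\phi\|_{L^2}$, the
\emph{skeleton} $z^\phi$ (denoted by $z^{Q\phi}$ in \cite{RWW}) is the
solution of
\begin{equation}\label{skel}
\frac{\dd z^\phi_t}{\dd t}=b(t,z^\phi_t)+Q\phi_t,\qquad z^\phi_0=x.
\end{equation}
With $\inf\emptyset=\infty$, set
\begin{equation}\label{rate}
I(z):=\inf\Big\{\frac12\|\phi\|_{L^2}^2:\ z^\phi=z\Big\},
\qquad z\in C([0,T];H).
\end{equation}
For this to define a deterministic function, the coefficients have to be
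taken non-random, both here and in \cite[Theorem 1.1]{RWW}.

\begin{thm}\label{T1}
Let $\Psi,\Phi$ be non-random and satisfy \eqref{A}. For every $x\in H$,
the solutions $X^\eps$ of \eqref{small} satisfy the LDP on $C([0,T];H)$
with speed $\eps^{-2}$ and good rate function $I$.
\end{thm}

The second theorem describes the solution $X$ of \eqref{eq} for short
times. Its rate function does not involve the drift, so random coefficients
are allowed. It was proved in \cite[Theorem 1.2]{RWW} for $x\in V$, a
restriction that we do not need.

\begin{thm}\label{T2}
Let \eqref{A} hold. For every $x\in H$, the processes
$(X_{\eps^2t})_{t\in[0,T]}$, $0<\eps\le1$, satisfy the LDP on $C([0,T];H)$
with speed $\eps^{-2}$ and good rate function
$$\tilde I(z):=\inf\Big\{\frac12\|\phi\|_{L^2}^2:\ y^\phi=z\Big\},
\qquad\text{where}\quad y^\phi_t:=x+Q\int_0^t\phi_s\,\dd s.$$
\end{thm}

We briefly compare with earlier proofs. In \cite{RWW}, Theorem \ref{T1} is
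deduced from Schilder's theorem and a generalized contraction principle.
The noise is projected to finite dimensions and interpolated in time, and
both approximations are shown to be exponentially good. Later work mostly
follows the weak convergence method of Budhiraja and Dupuis \cite{BD},
which also handles multiplicative noise. See Ren and Zhang \cite{RZ} and
Liu \cite{Liu} for monotone drifts, and Theewis and Veraar \cite{TV} for
more recent developments. Its most economical form known to us is the
criterion of Matoussi, Sabbagh and Zhang \cite{MSZ}, which Wu and Zhai
\cite{WZ} apply to porous media equations. This method rests on a variational
representation for Brownian functionals, on writing the solution as such a
functional, and on the equivalence of the Laplace principle with the LDP.
It leaves two things to be verified. One is an energy estimate comparing the
controlled equation with the skeleton. The other is the continuity of
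$\phi\mapsto z^\phi$ for the weak topology on bounded sets, which
\cite{Liu} obtains from a priori bounds, finite dimensional projections and
an integration by parts. For short times, Li, Liu and Xie \cite{LLX} treat
all $x\in H$ when the noise takes values in $V$.

Of all these ingredients, our proof of Theorem \ref{T1} keeps only the
energy estimate. It uses no theorem of large deviation theory, no
approximation of the noise and no a priori bound in $V$. The idea is to
drive the skeleton by the feedback
$$\phi_t=\lambda\e^{-2ct}Q^*(X^\eps_t-z^\phi_t).$$
With this choice, It\^o's formula bounds the sum of the tracking error and
the cost $\frac12\int_0^t\|\phi_s\|_2^2\,\dd s$ in terms of the exponential
local martingale of $\phi/\eps$. The result is the upper bound, in the form
used by Freidlin and Wentzell \cite{FW} and with explicit constants:
\begin{equation}\label{explicit}
\PP\big(\dist(X^\eps,\{I\le a\})\ge\delta\big)\le
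\exp\Big(-\frac a{\eps^2}+\frac{a\kappa}{\delta^2}\Big),
\qquad\kappa:=qT\e^{2cT},
\end{equation}
for all $a,\delta,\eps>0$. The lower bound is uniform on level sets, so
counting disjoint balls shows that these sets are totally bounded.

Several of the ideas are borrowed. Steering one solution towards another by
feedback is the basis of generalized couplings in ergodic theory
\cite{GMR,BKS}, and of Wang's Harnack inequality for porous media equations
\cite{Wang}. Lifshits and Setterqvist \cite{LS} studied the adapted pursuit
of a Brownian path at least energy. The lower bound is the classical change
of measure \cite{FW}, and the counting argument is the one used for
Gaussian measures by Kuelbs and Li \cite{KL}. A non-asymptotic bound related
to \eqref{explicit}, for the larger set $\{I\le2a\}$ and a sufficiently large
$\delta$, is derived from the variational representation by Bai, Feng and
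Zhao \cite{BFZ}. What we have not seen elsewhere is the use of feedback to
obtain the sharp upper bound (Lemma \ref{upper}), and the resulting proof
of the LDP.

Section 2 states the two classical facts about monotone equations that we
use, and derives the energy inequality. Section 3 contains the two
exponential estimates. Theorems \ref{T1} and \ref{T2} are deduced from
them in Sections 4 and 5.

\section{The skeleton process and an energy inequality}

In this section and the next, \eqref{A} is assumed and the coefficients may
be random. The following results are due to Krylov and Rozovskii
\cite[Theorems II.2.1, II.2.2 and I.3.2]{KR}; see also
\cite[Theorems 4.2.4 and 4.2.5]{LR}. In both of them $\eps\ge0$, so
deterministic equations are included.

\medskip\noindent\emph{Well-posedness.}
Let $A:[0,T]\times V\times\Omega\to V^*$ be progressively measurable, with
$s\mapsto\la A(t,u+sv),w\ra_H$ continuous for all $u,v,w\in V$. Suppose
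that there are constants $C,\theta>0$ and a nonnegative adapted process
$h\in L^1([0,T]\times\Omega)$ such that
\begin{align*}
\la A(t,u)-A(t,v),u-v\ra_H&\le C\|u-v\|_H^2,\\
\la A(t,v),v\ra_H&\le h_t+C\|v\|_H^2-\theta\|v\|_V^{r+1},\\
\|A(t,v)\|_{V^*}&\le h_t^{r/(r+1)}+C\|v\|_V^r.
\end{align*}
Then $\dd Y_t=A(t,Y_t)\dd t+\eps Q\,\dd W_t$, $Y_0=x$, has a unique
solution.

\medskip\noindent\emph{It\^o's formula.}
Let $D\in L^{r+1}([0,T]\times\Omega;V)$ be a continuous adapted $H$-valued
process with non-random $D_0$. Suppose that
$\dd D_t=\beta_t\,\dd t+\eps Q\,\dd W_t$, where
$\beta\in L^{(r+1)/r}([0,T]\times\Omega;V^*)$ is progressively measurable.
Then
\begin{equation}\label{ito}
\dd\|D_t\|_H^2=\big(2\la\beta_t,D_t\ra_H+\eps^2q\big)\dd t
+2\eps\la Q^*D_t,\dd W_t\ra.
\end{equation}

All the equations we need are covered by the next statement.

\begin{prp}\label{exist}
Let $\eps,\lambda\ge0$ and let $f\in L^2([0,T]\times\Omega;H)$ be
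progressively measurable. Then there is a unique solution of
$$\dd Y_t=\big(b(t,Y_t)+f_t-\lambda\e^{-2ct}QQ^*Y_t\big)\dd t
+\eps Q\,\dd W_t,\qquad Y_0=x.$$
\end{prp}

\begin{proof}
Call the drift $A$. The first line of \eqref{A}, H\"older's inequality and
the boundedness of $L^{-1}$ on $V$ give
\begin{equation}\label{growth}
\|b(t,v)\|_{V^*}\le C\big(g(t)+\|v\|_V^r\big),
\end{equation}
and the continuity condition follows by dominated convergence. Since
$QQ^*\ge0$, the second line of \eqref{A} holds for $A$ as well. In
particular,
$$\la A(t,v),v\ra_H\le-\alpha\|v\|_V^{r+1}+c\|v\|_H^2
+Cg(t)\|v\|_V+\|f_t\|_H\|v\|_H.$$
By Young's inequality and $r>1$, the three inequalities required above hold
with $\theta=\alpha/2$ and $h_t=C(1+g(t)^{(r+1)/r}+\|f_t\|_H^2)$, for $C$
large enough.
\end{proof}

Thus $X$ and $X^\eps$ are well defined. Freezing $\omega$ in the
coefficients, we also get $z^\phi$ for every $\omega$ and every
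$\phi\in L^2([0,T];U)$. By a \emph{control} we mean a progressively
measurable $\phi\in L^2([0,T]\times\Omega;U)$. For a control $\phi$, almost
every path of the solution with $f=Q\phi$ and $\eps=\lambda=0$ solves
\eqref{skel}. By uniqueness, this adapted process agrees a.s.\ with the
skeleton $z^\phi$ defined path by path.

\begin{lem}\label{energy}
Let $\eps\ge0$, let $\phi,\psi$ be controls, and let $Y$ solve
$$\dd Y_t=\big(b(t,Y_t)+Q\psi_t\big)\dd t+\eps Q\,\dd W_t,\qquad Y_0=x.$$
Then $D:=Y-z^\phi$ satisfies, a.s.\ for all $t\in[0,T]$,
\begin{equation}\label{E}
\frac{\e^{-2cT}}2\|D_t\|_H^2\le
\int_0^t\big\la\e^{-2cs}Q^*D_s,\ \eps\,\dd W_s+(\psi_s-\phi_s)\dd s\big\ra
+\frac{\eps^2qT}2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{growth}, formula \eqref{ito} applies to $D$. Hence
\begin{align*}
\tfrac12\,\dd\big(\e^{-2ct}\|D_t\|_H^2\big)
={}&\e^{-2ct}\big(\la b(t,Y_t)-b(t,z^\phi_t),D_t\ra_H-c\|D_t\|_H^2\big)\dd t\\
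&+\big\la\e^{-2ct}Q^*D_t,\ \eps\,\dd W_t+(\psi_t-\phi_t)\dd t\big\ra
+\tfrac12\eps^2q\,\e^{-2ct}\dd t.
\end{align*}
The first term on the right is nonpositive by \eqref{A}. Integrate, using
$D_0=0$.
\end{proof}

\section{Exponential estimates}

Recall that $\kappa=qT\e^{2cT}$. For $a\ge0$ let
$$B_a:=\Big\{\phi\in L^2([0,T];U):\ \frac12\|\phi\|_{L^2}^2\le a\Big\}.$$
For $\eps>0$ and a control $\phi$, consider the positive local martingale
$$M^\phi_t:=\exp\Big(\frac1\eps\int_0^t\la\phi_s,\dd W_s\ra
-\frac1{2\eps^2}\int_0^t\|\phi_s\|_2^2\,\dd s\Big).$$
A nonnegative continuous local martingale $N$ with non-random $N_0$ is a
supermartingale, and therefore
\begin{equation}\label{max}
\PP\Big(\sup_{t\le T}N_t\ge R\Big)\le\frac{N_0}R,\qquad R>0.
\end{equation}

\begin{lem}\label{upper}
For any $a,\delta,\eps>0$ there is a control $\phi$ such that
\begin{equation}\label{U}
\PP\big(\phi\notin B_a\ \text{ or }\ \|X^\eps-z^\phi\|\ge\delta\big)
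\le\exp\Big(-\frac a{\eps^2}+\frac{a\kappa}{\delta^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda:=2a\e^{2cT}/\delta^2$. Proposition \ref{exist}, with no noise
and $f_t=\lambda\e^{-2ct}QQ^*X^\eps_t$, provides a solution of
$$\frac{\dd z_t}{\dd t}=b(t,z_t)+\lambda\e^{-2ct}QQ^*(X^\eps_t-z_t),
\qquad z_0=x.$$
Set $D:=X^\eps-z$ and $\phi_t:=\lambda\e^{-2ct}Q^*D_t$. Then $\phi$ is a
control and $z=z^\phi$. Multiplied by $\lambda$, inequality \eqref{E} with
$\psi=0$ reads
$$\frac a{\delta^2}\|D_t\|_H^2\le\eps\int_0^t\la\phi_s,\dd W_s\ra
-\int_0^t\|\phi_s\|_2^2\,\dd s+\eps^2\frac{a\kappa}{\delta^2},$$
that is,
$$\frac a{\delta^2}\|D_t\|_H^2+\frac12\int_0^t\|\phi_s\|_2^2\,\dd s
\le\eps^2\Big(\log M^\phi_t+\frac{a\kappa}{\delta^2}\Big).$$
On the event in \eqref{U} the left side is at least $a$ for some $t\le T$,
so $\sup_tM^\phi_t\ge\exp(a/\eps^2-a\kappa/\delta^2)$. Now apply
\eqref{max}.
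\end{proof}

\begin{lem}\label{lower}
Let $a\ge0$, and let $\delta,\eps>0$ satisfy $4\kappa\eps^2\le\delta^2$.
For every non-random $\phi\in B_a$,
\begin{equation}\label{L}
\PP\big(\|X^\eps-z^\phi\|<\delta\big)\ge\frac14\,\e^{-a/\eps^2}.
\end{equation}
\end{lem}

\begin{proof}
By Girsanov's theorem, $\hat W_t:=W_t-\eps^{-1}\int_0^t\phi_s\,\dd s$ is a
cylindrical Brownian motion under the probability measure
$\hat\PP:=M^\phi_T\,\PP$. For $D:=X^\eps-z^\phi$, inequality \eqref{E} with
$\psi=0$ reads
$$\e^{-2cT}\|D_t\|_H^2\le N_t:=\eps^2qT
+2\eps\int_0^t\la\e^{-2cs}Q^*D_s,\dd\hat W_s\ra.$$
So $N$ is a nonnegative $\hat\PP$-local martingale, and \eqref{max} gives
$$\hat\PP(\|D\|\ge\delta)\le\kappa\eps^2/\delta^2\le1/4.$$
Under $\hat\PP$, the variable
$$\log M^\phi_T=\frac1\eps\int_0^T\la\phi_s,\dd\hat W_s\ra
+\frac{\|\phi\|_{L^2}^2}{2\eps^2}$$
is Gaussian (possibly constant) with mean at most $a/\eps^2$. Thus
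$\hat\PP(M^\phi_T>\e^{a/\eps^2})\le1/2$. The event
$\Gamma:=\{\|D\|<\delta,\ M^\phi_T\le\e^{a/\eps^2}\}$ therefore has
$\hat\PP(\Gamma)\ge1/4$, and
$\PP(\Gamma)\ge\e^{-a/\eps^2}\hat\PP(\Gamma)$ gives \eqref{L}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The coefficients are now non-random. Put $K_a:=\{z^\phi:\phi\in B_a\}$.
By \eqref{rate},
\begin{equation}\label{level}
K_a\subset\{I\le a\}=\bigcap_{a'>a}K_{a'}.
\end{equation}
In particular, \eqref{explicit} follows from Lemma \ref{upper}.

\subsection{Compactness of the level sets}

By \eqref{level} it is enough to show that each $K_a$ is compact. Given
$\delta>0$, fix $\eps>0$ with $4\kappa\eps^2\le\delta^2$. If $n$ points of
$K_a$ are at mutual distances at least $2\delta$, the open $\delta$-balls
around them are disjoint. By \eqref{L}, each ball contains $X^\eps$ with
probability at least $\frac14\e^{-a/\eps^2}$. Hence $n\le4\e^{a/\eps^2}$,
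and $K_a$ is totally bounded.

Every sequence in $B_a$ therefore has a subsequence $(\phi^n)$ such that
$z^{\phi^n}$ converges in $C([0,T];H)$ to some $z$, and $\phi^n$ converges
weakly to some $\phi\in B_a$. By \eqref{E} with $\eps=0$ and $\psi=\phi^n$,
$$\frac{\e^{-2cT}}2\|z^{\phi^n}_t-z^\phi_t\|_H^2\le
\int_0^t\big\la\e^{-2cs}Q^*(z^{\phi^n}_s-z^\phi_s),\
\phi^n_s-\phi_s\big\ra\,\dd s.$$
In $L^2([0,t];U)$ the first factor converges strongly and the second
converges weakly to $0$, so the integral tends to $0$. Thus
$z=z^\phi\in K_a$, and $K_a$ is compact.

\subsection{The upper and lower bounds}

Let $F$ be closed. We may assume that $F\ne\emptyset$ and $\inf_FI>0$. For
$0<a<\inf_FI$, the compact set $K_a$ is disjoint from $F$, so
$\delta:=\dist(F,K_a)>0$. Then $\{X^\eps\in F\}$ is contained in the event
in \eqref{U}, and
$$\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in F)\le-a.$$
Letting $a\uparrow\inf_FI$ gives the upper bound.

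Let $O$ be open and $z^\phi\in O$. Choose $\delta>0$ such that $O$ contains
the open $\delta$-ball around $z^\phi$. By \eqref{L} with
$a=\frac12\|\phi\|_{L^2}^2$,
$$\liminf_{\eps\to0}\eps^2\log\PP(X^\eps\in O)\ge-\frac12\|\phi\|_{L^2}^2.$$
The supremum of the right side over all such $\phi$ is $-\inf_OI$. This
proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

For $0<\eps\le1$, the process $\tilde X^\eps_t:=X_{\eps^2t}$ solves
\eqref{small} with the drift $\eps^2b(\eps^2t,\cdot)$, the Brownian motion
$\eps^{-1}W_{\eps^2t}$ and the filtration $\mathscr F_{\eps^2t}$. Write
$z^{\eps,\phi}$ for the corresponding skeleton. The rescaled coefficients
satisfy \eqref{A} with the same $c_0$ and $c$, and with $\eps^2\alpha$ and
$\eps^2g(\eps^2\cdot)$ in place of $\alpha$ and $g$. Since $\kappa$ depends
only on $q$, $T$ and $c$, Lemmas \ref{upper} and \ref{lower} hold unchanged
for $\tilde X^\eps$ and $z^{\eps,\phi}$. It remains to replace
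$z^{\eps,\phi}$ by $y^\phi$.

\medskip
(a) We claim that for any $a\ge0$ and $\delta>0$ there is a non-random
$\eps_0>0$ such that
\begin{equation}\label{close}
\|z^{\eps,\phi}-y^\phi\|\le\delta\qquad
\text{for all }\eps\le\eps_0,\ \phi\in B_a,\ \omega\in\Omega.
\end{equation}
As in \cite[\S5]{RWW} and \cite{LLX}, we compare with a $V$-valued path.
Let $\eta>0$. Since $V$ is dense in $H$ and $Q$ is compact, there is an
orthogonal projection $\Pi$ of $H$ onto a finite dimensional subspace of $V$
with
$$\|x-\Pi x\|_H\le\eta,\qquad\|Q-\Pi Q\|_{U\to H}\le\eta.$$
For $\phi\in B_a$, the path $v:=\Pi y^\phi$ satisfies
\begin{equation}\label{v}
\|v-y^\phi\|\le\eta\big(1+\sqrt{2aT}\big),\qquad
\sup_{t\le T}\|v_t\|_V\le R,
\end{equation}
where $R$ does not depend on $\phi$. Put $D:=z^{\eps,\phi}-v$. By
\eqref{A}, \eqref{growth} and Young's inequality, for a.e.\ $t$,
\begin{align*}
\la b(\eps^2t,z^{\eps,\phi}_t),D_t\ra_H
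&\le c\|D_t\|_H^2-\alpha\|D_t\|_V^{r+1}
+\|b(\eps^2t,v_t)\|_{V^*}\|D_t\|_V\\
&\le c\|D_t\|_H^2+k(\eps^2t),
\end{align*}
where $k:=C(g+R^r)^{(r+1)/r}\in L^1([0,T])$ does not depend on $\eps$,
$\phi$ or $\omega$. The derivative of $D$ is
$\eps^2b(\eps^2t,z^{\eps,\phi}_t)+(Q-\Pi Q)\phi_t$, so the deterministic
case of \eqref{ito} gives
$$\frac{\dd}{\dd t}\|D_t\|_H^2\le(2c+1)\|D_t\|_H^2
+2\eps^2k(\eps^2t)+\eta^2\|\phi_t\|_2^2.$$
As $\|D_0\|_H\le\eta$, Gronwall's lemma yields
$$\|D\|^2\le\e^{(2c+1)T}\Big((1+2a)\eta^2
+2\int_0^{\eps^2T}k(s)\,\dd s\Big).$$
Together with \eqref{v}, this proves \eqref{close} on choosing first $\eta$
and then $\eps_0$ small.

\medskip
(b) The set $\tilde K_a:=\{y^\phi:\phi\in B_a\}$ is compact. Indeed, $B_a$
is weakly sequentially compact. If $\phi^n\to\phi$ weakly in $B_a$, then
$y^{\phi^n}_t\to y^\phi_t$ in $H$ for each $t$ because $Q$ is compact, and
the convergence is uniform because these paths are equicontinuous. As in
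\eqref{level}, it follows that $\tilde I$ has compact level sets.

Let $F\ne\emptyset$ be closed and $0<a<\inf_F\tilde I$, and put
$\delta:=\frac12\dist(F,\tilde K_a)>0$. For $\eps\le\eps_0$, if
$\tilde X^\eps\in F$ and $\phi\in B_a$, then
$\|\tilde X^\eps-z^{\eps,\phi}\|\ge\delta$ by \eqref{close}. Hence Lemma
\ref{upper} gives
$$\PP(\tilde X^\eps\in F)\le
\exp\Big(-\frac a{\eps^2}+\frac{a\kappa}{\delta^2}\Big),
\qquad\eps\le\eps_0.$$
Next, let $O$ be open and $y^\phi\in O$. Choose $\delta>0$ such that $O$
contains the open $2\delta$-ball around $y^\phi$. By \eqref{close} and
Lemma \ref{lower}, for all small $\eps$,
$$\PP(\tilde X^\eps\in O)\ge
\PP\big(\|\tilde X^\eps-z^{\eps,\phi}\|<\delta\big)
\ge\frac14\exp\Big(-\frac{\|\phi\|_{L^2}^2}{2\eps^2}\Big).$$
The two bounds of the LDP follow as in \S4.2. \qed

\end{document}
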